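\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\bb}{\bar b}
\newcommand{\dd}{\,\mathrm d}

\title{\bfseries Global regularity for the multi-species Landau--Coulomb system with arbitrary masses: isotropic and nearly isotropic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the space-homogeneous Landau system for a plasma of $N$ species with Coulomb interaction. The particle masses and the charges are arbitrary, so that electron--ion plasmas are included. In this generality the Fisher information, which rules out blow-up for one species, can increase even along isotropic solutions. We show that the Fisher information of the \emph{one-dimensional marginals} is nonincreasing along isotropic solutions. Combining this with truncated entropy inequalities and De Giorgi's iteration, we obtain two results. First, every isotropic datum with finite mass, energy and entropy launches a global classical solution. For Schwartz data the solution is unique in the Schwartz class and relaxes to Maxwellians with a common temperature. Second, global regularity persists under small perturbations of such Schwartz data, with no symmetry assumption.
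\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and the main results}

Consider a plasma made of $N$ species, with particle masses $m_1,\dots,m_N>0$ and velocity distributions $f_i(t,v)\ge0$. In the space-homogeneous case, $f=(f_1,\dots,f_N)$ obeys the Landau--Coulomb system \cite{Landau}
\begin{equation}\label{e:system}
\partial_tf_i=\sum_{j=1}^N\frac{c_{ij}}{m_i}\,\nabla_v\cdot\int_{\R^3}a(v-w)\left(\frac{f_j(w)\nabla f_i(v)}{m_i}-\frac{f_i(v)\nabla f_j(w)}{m_j}\right)\dd w,\qquad f_i(0,\cdot)=\fin_i,
\end{equation}
where $c_{ij}=c_{ji}>0$ and
\[
a(z):=\frac1{|z|}\left(I-\frac{z\otimes z}{|z|^2}\right).
\]
Physically, $c_{ij}$ is proportional to the product of the squared charges. We call $\fin\ge0$ \emph{admissible} if, for some $\Lambda_0\ge1$ and all $i$,
\begin{equation}\label{e:adm}
\int_{\R^3}\fin_i\dd v\ge\frac1{\Lambda_0},\qquad\int_{\R^3}\fin_i\,(1+|v|^2+|\ln\fin_i|)\dd v\le\Lambda_0 .
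\end{equation}
We call $f$ \emph{isotropic} if each $f_i$ is a radial function of $v$. A \emph{Schwartz solution} on $[0,T)$ is a nonnegative solution in $C^\infty([0,T);\cS(\R^3)^N)$ with admissible datum.

The system conserves each $\int f_i\dd v$, the momentum $\sum_im_i\int vf_i\dd v$ and the energy $\sum_im_i\int|v|^2f_i\dd v$. With $u_i:=m_i^{-1}\nabla\ln f_i$, the entropy $H(f):=\sum_i\int f_i\ln f_i\dd v$ satisfies
\begin{equation}\label{e:H}
\frac{\dd}{\dd t}H(f)=-D(f),\qquad D(f):=\frac12\sum_{i,j}c_{ij}\iint f_i(v)f_j(w)\,a(v-w):(u_i(v)-u_j(w))^{\otimes2}\dd v\dd w .
\end{equation}
The equilibria are $\cM_i=\rho_i\,e^{-m_i|v-\bar v|^2/2\theta}$, with the same $\bar v$ and $\theta$ for all species. We write $\cM[f]$ for the equilibrium with the same conserved quantities as $f$.

For $N=1$, Guillen and Silvestre \cite{GS} proved that smooth solutions do not blow up, by showing that the Fisher information $\int|\nabla f|^2/f$ decreases. Junn\'e, Winter and Yolda\c{s} \cite{JWY} extended this method to arbitrary masses, for the kernels $|z|^{\gamma+3}a(z)$ with $\gamma\ge-\sqrt8$. This range misses the Coulomb value $\gamma=-3$. Global regularity for large data is therefore an open problem for \eqref{e:system}, in particular for a plasma of electrons and ions. Isotropy does not rescue that method: we check in Appendix \ref{a:fisher} that the mass-weighted Fisher information can increase along isotropic solutions of \eqref{e:system}.

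Our first result settles the problem for isotropic data, the classical setting for the study of temperature equilibration between species.

\begin{thmA}
Let $N\ge1$, $m_i>0$ and $c_{ij}=c_{ji}>0$ be arbitrary, and let $\fin$ be admissible and isotropic.

\emph{(i)} There is a global isotropic solution of \eqref{e:system} that is classical for $t>0$ and $C^\infty$ in $v$. It conserves the masses and the energy, tends to $\fin$ weakly in $L^1$ as $t\to0$, and satisfies
\begin{equation}\label{e:main}
\max_i\|f_i(t)\|_{L^\infty}\le C(1+t^{-3}),\qquad t>0,
\end{equation}
where $C$ depends only on $N$, $(m_i)$, $(c_{ij})$ and $\Lambda_0$.

\emph{(ii)} If moreover $\fin\in\cS(\R^3)^N$, there is a unique global Schwartz solution. It satisfies \eqref{e:main}, and $f(t)\to\cM[\fin]$ in $\cS(\R^3)^N$ as $t\to\infty$.
\end{thmA}

Our second result gives global solutions without symmetry, arbitrarily far from equilibrium.

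\begin{thmB}
Let $\fin\in\cS(\R^3)^N$ be admissible and isotropic, and let $K>0$. There exists $\eps>0$ such that every $\gin\in\cS(\R^3)^N$ with
\[
0\le\gin_i\le K\jv^{-6}\quad\text{for all }i,\qquad\|\gin-\fin\|_{L^1}\le\eps,
\]
launches a unique global Schwartz solution of \eqref{e:system}. This solution is bounded on $[0,\infty)\times\R^3$.
\end{thmB}

Both theorems rest on the following monotonicity property. We have not found it in the literature, even for $N=1$.

\begin{thmC}
Let $f$ be an isotropic Schwartz solution of \eqref{e:system}, and let $p_i(t,x):=\int_{\R^2}f_i(t,x,v')\dd v'$. Then
\[
t\longmapsto\sum_{i=1}^N\frac1{m_i}\int_\R\frac{|\partial_xp_i(t,x)|^2}{p_i(t,x)}\dd x\qquad\text{is nonincreasing.}
\]
\end{thmC}

We do not decide whether solutions far from isotropy can blow up. The proof of Theorem C uses the symmetry in an essential way.

\subsection{Earlier and related results}

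\paragraph{One species.} Global weak solutions were constructed by Villani \cite{V}, and Desvillettes \cite{D} showed that their entropy dissipation controls a weighted Fisher information. Silvestre \cite{S} proved that a weighted $L^p$ bound with $p>3/2$ implies boundedness. After \cite{GS}, regularization from rough data was studied in \cite{DGGL,Xu}. We borrow from \cite{DGGL} the remark that a monotone functional controlled by the entropy dissipation is $O(1/t)$.

\paragraph{Several species.} The closest work is \cite{JWY}, described above. The system near equilibrium is studied in \cite{GZ}, uniqueness of bounded solutions in \cite{CL}, and a particle approximation in \cite{CHV}.

\paragraph{Radial solutions.} The reduction of the Coulomb operator to one variable goes back to Rosenbluth, MacDonald and Judd \cite{RMJ}. Barriers for the mass function of radial solutions were used by Gualdani and Guillen \cite{GG}, and we use one to control moments. In this paper ``isotropic'' always refers to the solution; the collision operator is the physical one.

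\paragraph{Truncated entropies.} The combination of truncated entropies with De Giorgi's method \cite{DG} is due to Goudon and Vasseur \cite{GV}. It was brought to the Landau equation by Golse, Gualdani, Imbert and Vasseur \cite{GGIV}. Golse, Imbert, Ji and Vasseur \cite{GIJV} turned it into a local regularity criterion. They verified the criterion for axisymmetric solutions off the axis, and hence for radial solutions off the origin, using the symmetry to bound the Newtonian potential of $f$ and to gain integrability. That strategy is our starting point.

\subsection{Main steps in the proofs}

Let $h^\kap(s):=s\ln_+(s/\kap)-(s-\kap)_+$. The mechanism of \cite{GGIV,GIJV} is that, in the balance of $\int h^\kap(f)$, the quadratic term of the equation is reduced to the linear term $\kap\int(f-\kap)_+$. This depletion survives for \eqref{e:system}, whatever the masses, once all species are summed (Lemma \ref{l:trunc}). For isotropic solutions it leads to the criterion
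\begin{equation}\label{e:crit}
\kap^{1/2}\sup_{t_0-1/\kap\le t\le t_0}\ \sum_i\int h^\kap(f_i(t))\dd v\le\eps_0\quad\Longrightarrow\quad\max_if_i(t_0,\cdot)\le4\kap .
\end{equation}

The entropy bound is too weak to verify \eqref{e:crit}, because of possible concentration at the origin. To exclude it we introduce
\[
P_i(r):=\int_r^\infty f_i(s)\,s\dd s,\qquad b_i:=\frac{f_i}{m_iP_i}.
\]
For a Maxwellian, $b_i$ is the constant $1/\theta$, so $b_i$ is a local inverse temperature. The functional of Theorem C equals $4\pi J$, where $J:=\sum_i\int f_ib_i\,r^2\dd r$. When $\dd J/\dd t$ is expressed through the $b_i$ and the kinetic energies $m_ir^2/2$, the masses disappear. Its sign then follows from elementary inequalities between cubic polynomials (Lemma \ref{l:cubic}) and from the monotonicity of $P_j$ in $r$.

The functional $J$ bounds the Newtonian potential at the origin, which is $4\pi P_i(0)$, and hence the $L^2$ norm of $f_i$. This verifies \eqref{e:crit} and gives Theorem A. For Theorem B we verify the same criterion by showing that the perturbed solution stays close to the isotropic one in $L^1$ for all time. Large velocities are handled by a barrier.

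\subsection{Outline}

Section \ref{s:prelim} gathers coercivity estimates and the local theory. Section \ref{s:lyap} proves Theorem C. The De Giorgi lemma and Theorem A are in Section \ref{s:dg}, and Theorem B is in Section \ref{s:pert}. The appendix contains the proofs for the local theory and the example in which the Fisher information increases.

\paragraph{Notation.} We set $\jv:=(1+|v|^2)^{1/2}$, $s_+:=\max(s,0)$, $\ln_+s:=(\ln s)_+$ and $s\wedge s':=\min(s,s')$. Norms of $f$ are summed over the species. Radial functions are identified with their profiles, and a prime denotes $\partial_r$. Quotients $0/0$ in Fisher-type integrands are read as $0$.

\paragraph{Constants.} A constant is \emph{structural} if it depends only on $N$, $(m_i)$, $(c_{ij})$ and $\Lambda_0$. Unless stated otherwise, $c$ and $C$ are positive structural constants that may change from line to line.

\section{Diffusion, dissipation and local solutions}\label{s:prelim}

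\subsection{The coefficients}

We have
\begin{equation}\label{e:a}
a=\nabla^2|z|,\qquad\nabla\cdot a=2\nabla|z|^{-1},\qquad\nabla^2:a=-8\pi\delta_0 .
\end{equation}
For $\eta\in[0,1]$, set
\[
A_i[f]:=\sum_j\frac{c_{ij}}{m_i^2}\Big(a*f_j+\frac{8\pi}3\eta I\Big),\qquad V_i[f]:=\sum_j\frac{c_{ij}}{m_im_j}(\nabla\cdot a)*f_j,
\]
and consider
\begin{equation}\label{e:eta}
\partial_tf_i=\cL_i[f]f_i,\qquad\cL_i[f]u:=\nabla\cdot\big(A_i[f]\nabla u-V_i[f]u\big).
\end{equation}
For $\eta=0$ this is \eqref{e:system}. For $\eta>0$ it contains a viscosity, whose normalization is chosen for Section \ref{s:lyap}. By \eqref{e:a},
\begin{equation}\label{e:coef}
-\nabla\cdot V_i[f]=8\pi\sum_j\frac{c_{ij}}{m_im_j}f_j,\qquad|A_i[f]|+|\nabla A_i[f]|+|V_i[f]|\le C(1+\|f\|_{L^1}+\|f\|_{L^\infty}).
\end{equation}

Along a Schwartz solution of \eqref{e:system}, the conservation laws and \eqref{e:H} propagate \eqref{e:adm} for all time, with a larger structural constant in place of $\Lambda_0$. They also give $\int D(f)\dd t\le C$. For $\eta>0$ the bounds \eqref{e:adm} are propagated in the same way for $t\le1$, since the viscosity decreases $H$ and adds energy at a bounded rate.

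\subsection{Coercivity}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac12]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le3$. Let $a_\delta(z):=\chi(|z|/\delta)a(z)$.

\begin{lemma}[Diffusion matrix; {\cite[Lemma 2.1]{GIJV}}]\label{l:ell}
Let $g\ge0$ be a function on $\R^3$ satisfying the bounds \eqref{e:adm}. There exist $\delta,c_0>0$, depending only on $\Lambda_0$, such that $a*g\ge a_\delta*g\ge c_0\jv^{-3}I$.
\end{lemma}

In particular, Schwartz solutions are positive for $t>0$, by the strong maximum principle. The next lemma is the unlocalized case of \cite[Proposition 2.2]{GIJV}.

\begin{lemma}[Dissipation]\label{l:diss}
Let $g$ be a positive Schwartz function satisfying \eqref{e:adm}, let $\kap\ge0$ and set $G:=(g-\kap)_+$. Then
\[
\frac12\iint g(v)g(w)\,a(v-w):\Big(\frac{\nabla G}g(v)-\frac{\nabla G}g(w)\Big)^{\otimes2}\dd v\dd w\ge c_0\int\jv^{-3}\frac{|\nabla G|^2}g\dd v-C\Big(\int G\dd v\Big)^2 .
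\]
\end{lemma}

\begin{proof}
Replace $a$ by the smaller matrix $a_\delta$ and expand the square. The diagonal terms are bounded below by Lemma \ref{l:ell}. After two integrations by parts, the cross term is $\iint(\nabla^2:a_\delta)(v-w)G(v)G(w)\dd v\dd w$, and $\nabla^2:a_\delta$ is bounded.
\end{proof}

Take $\kap=0$ and keep only the terms $i=j$ in \eqref{e:H}. For any time interval $I$ of length at most $1$, Schwartz solutions of \eqref{e:system} then satisfy
\begin{equation}\label{e:wfisher}
\sum_i\int_I\int\jv^{-3}\frac{|\nabla f_i|^2}{f_i}\dd v\dd t\le C .
\end{equation}

\subsection{Stability and local existence}

\begin{lemma}[$L^1$ stability]\label{l:L1}
Two Schwartz solutions $f,g$ of \eqref{e:eta} on $[0,T]$ satisfy
\[
\|g(t)-f(t)\|_{L^1}\le e^{\Lambda t}\|g(0)-f(0)\|_{L^1},
\]
where $\Lambda$ depends on the Schwartz seminorms of $f$ on $[0,T]$, but not on $g$.
\end{lemma}

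\begin{proof}
The difference $w=g-f$ solves $\partial_tw_i=\cL_i[g]w_i+F_i$ with $F_i:=(\cL_i[g]-\cL_i[f])f_i$. Since $\cL_i[g]$ is in divergence form, Kato's inequality gives $\frac{\dd}{\dd t}\|w_i\|_{L^1}\le\|F_i\|_{L^1}$. By \eqref{e:a},
\[
|F_i|\le C\sum_j\Big((|w_j|*|\cdot|^{-1})|\nabla^2f_i|+(|w_j|*|\cdot|^{-2})|\nabla f_i|+|w_j|f_i\Big).
\]
The functions $|\nabla^2f_i|*|\cdot|^{-1}$, $|\nabla f_i|*|\cdot|^{-2}$ and $f_i$ are bounded. Hence $\|F\|_{L^1}\le\Lambda\|w\|_{L^1}$ by Fubini's theorem.
\end{proof}

Thus Schwartz solutions are unique, and isotropy is preserved. The next two statements are of a standard kind and are proved in Appendix \ref{a:local}.

\begin{lemma}[Bounded solutions]\label{l:smooth}
Let $f$ be a Schwartz solution of \eqref{e:eta} with $f_i\le K$ on $[t_0-\tau,t_0]$, where $0<\tau\le1$, and where $t_0\le1$ if $\eta>0$. For each $k\ge0$,
\begin{equation}\label{e:deriv}
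|\nabla^kf_i(t_0,v)|\le C_k\jv^{n_k},
\end{equation}
where $n_k$ depends only on $k$, and $C_k$ only on $k,K,\tau$ and structural constants. If $\tau=t_0$, the dependence on $\tau$ can be replaced by a dependence on the Sobolev norms of $\fin$.
\end{lemma}

We will use it together with the interpolation inequality on unit balls $B$,
\[
\|\nabla^kg\|_{L^\infty(B)}\le C\|g\|_{L^1(B)}^{\vartheta}\|g\|_{C^{k+1}(B)}^{1-\vartheta},\qquad\vartheta=\frac1{k+4}.
\]
It shows that \eqref{e:deriv} and bounds on all the moments of $f$ imply bounds on all its Schwartz seminorms.

\begin{prop}[Local solutions]\label{p:local}
Let $\fin\in\cS(\R^3)^N$ be admissible, with $\fin_i\le K$. There is a structural $c>0$ such that, for each $\eta\in[0,1]$, the system \eqref{e:eta} has a Schwartz solution $f^\eta$ on $[0,T_0]$, where $T_0:=\min(1,c/K)$. It satisfies $f_i^\eta\le2K$, and $f^\eta\to f^0$ in $C([0,T_0];\cS)$ as $\eta\to0$. In particular, a Schwartz solution of \eqref{e:system} can be continued as long as it stays bounded.
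\end{prop}

\section{The Fisher information of the marginals}\label{s:lyap}

\subsection{The radial system}

Let $f$ be an isotropic Schwartz solution of \eqref{e:eta}. We now include $\eta$ in the definitions:
\[
P_i(r):=\eta+\int_r^\infty f_i(s)\,s\dd s,\qquad b_i:=\frac{f_i}{m_iP_i},\qquad J_\eta(f):=\sum_i\frac1{m_i}\int_0^\infty\frac{f_i^2}{P_i}\,r^2\dd r .
\]
For $\eta=0$ we have $p_i(x)=2\pi P_i(|x|)$ and $\partial_xp_i=-2\pi xf_i(|x|)$. So the functional of Theorem C is $4\pi J_0(f)$.

The mean of $|v-w|$ over the sphere $|w|=s$, with $r=|v|$, is $\max(r,s)+\min(r,s)^2/(3\max(r,s))$. Differentiating twice in $r$ and using \eqref{e:a}, we find that $v$ is an eigenvector of $a*f_j+\frac{8\pi}3\eta I$, with eigenvalue
\[
\frac{8\pi}{3r^3}\int_0^\infty\min(r,s)^3f_j(s)\,s\dd s+\frac{8\pi}3\eta=\frac{8\pi}{r^3}\int_0^rP_j(x)\,x^2\dd x .
\]
By Newton's theorem, $(\nabla\cdot a)*f_j=-8\pi r^{-3}v\int_0^rf_j(x)x^2\dd x$. Hence \eqref{e:eta} reads
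\begin{equation}\label{e:radial}
r^2\partial_tf_i=\Phi_i',\qquad\Phi_i(r):=8\pi\sum_j\frac{c_{ij}}{m_i}\int_0^r\Big(\frac{f_i'(r)}{m_ir}+b_j(x)f_i(r)\Big)P_j(x)\,x^2\dd x .
\end{equation}

For quantities attached to species $i$, a dot denotes the derivative with respect to the kinetic energy $E=m_ir^2/2$, that is $(m_ir)^{-1}\partial_r$. We also need the quadratic mean of $b_i$ over the ball of radius $r$,
\[
\bb_i(r):=\Big(\frac3{r^3}\int_0^rb_i(x)^2x^2\dd x\Big)^{1/2}.
\]
For $t>0$, both $b_i$ and $\bb_i$ are positive and smooth, and
\begin{equation}\label{e:odes}
\dot P_i=-b_iP_i,\qquad\bb_i'=\frac3r\cdot\frac{b_i^2-\bb_i^2}{2\bb_i}.
\end{equation}
When $\eta>0$, $b_i$ decays rapidly together with its derivatives, and $\bb_i=O(r^{-3/2})$. This makes all the integrals in the proofs of Lemma \ref{l:dJ} and Proposition \ref{p:mono} absolutely convergent.

\begin{lemma}[Time derivative]\label{l:dJ}
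For $\eta>0$ and $t>0$,
\[
\frac{\dd}{\dd t}J_\eta(f)=-8\pi\sum_{i,j}c_{ij}\int_0^\infty T_i\big(x,b_j(x)\big)\,P_j(x)\,x^2\dd x,
\]
where, for $\beta\ge0$,
\[
T_i(x,\beta):=\int_{\{r>x\}}P_i\,\big(\dot b_i-b_i(b_i-\beta)\big)\big(2\dot b_i-b_i^2+\tfrac13\bb_i^2\big)\dd E .
\]
\end{lemma}

\begin{proof}
Since $\partial_tP_i=\int_r^\infty\partial_tf_i\,s\dd s$, Fubini's theorem gives
\[
\frac{\dd}{\dd t}J_\eta=\sum_i\int_0^\infty\big(2b_i\,\partial_tf_i-m_ib_i^2\,\partial_tP_i\big)r^2\dd r=\sum_i\int_0^\infty\varphi_i\,\partial_tf_i\,r^2\dd r,
\]
with
\[
\varphi_i:=2b_i-\frac{m_i}r\int_0^rb_i^2x^2\dd x,\qquad\text{so that}\qquad\dot\varphi_i=2\dot b_i-b_i^2+\tfrac13\bb_i^2 .
\]
By \eqref{e:radial} the derivative equals $-\sum_i\int\Phi_i\dot\varphi_i\dd E$. From $f_i=m_iP_ib_i$ and \eqref{e:odes} we get $m_i^{-1}(\dot f_i+\beta f_i)=P_i(\dot b_i-b_i(b_i-\beta))$. Insert this in $\Phi_i$, with $\beta=b_j(x)$, and exchange the integrations in $x$ and $r$.
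\end{proof}

\subsection{Three algebraic facts}

We shall bound the integrand of $T_i$ from below by an exact derivative, in the manner of the Bellman function proofs of Hardy's inequality. Set
\[
\Xi(s,\sigma):=\tfrac23s^3-s^2\sigma+\tfrac13\sigma^3=\tfrac13(s-\sigma)^2(2s+\sigma),\qquad\partial_s\Xi=2s(s-\sigma),\quad\partial_\sigma\Xi=\sigma^2-s^2 .
\]
For independent variables $b,\beta\ge0$ and $\bb>0$, let
\[
X:=b-\bb,\qquad Y:=b-\beta,\qquad\mu:=\begin{cases}2/3&\text{if }X\ge0,\\4/3&\text{if }X<0,\end{cases}
\]
and define
\begin{gather*}
W(b,\bb,\beta):=\mu\,\Xi(b,\bb)+\tfrac23\,\Xi(b,\beta)-\tfrac13\,\Xi(\bb,\beta),\\
R(b,\bb):=\mu\,\Xi(b,\bb)-\tfrac13\,\Xi(\bb,b),\qquad Z(b,\beta):=\tfrac49b^3-\tfrac13b^2\beta-\tfrac19\beta^3 .
\end{gather*}
The functions $W$ and $R$ are $C^1$, because $\Xi(b,\bb)$ vanishes to second order where $\mu$ jumps.

\begin{lemma}[Cubic inequalities]\label{l:cubic}
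For all $b,\beta\ge0$ and $\bb>0$,
\begin{align}
&(\partial_bW)^2\le8bW,\label{e:c1}\\
&-\Big(\partial_{\bb}W+\tfrac23\bb Y\Big)\frac{b^2-\bb^2}{2\bb}\ge R\ge0,\label{e:c2}\\
&W-Y\big(b^2-\tfrac13\bb^2\big)=R-Z .\label{e:c3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{e:c1}.} Since $\partial_bW=2b(\mu X+\frac23Y)$, it suffices to show that
\[
Q:=\tfrac92\Big(2W-b\big(\mu X+\tfrac23Y\big)^2\Big)\ge0 .
\]
In the variables $b,X,Y$ we have
\begin{gather*}
\Xi(b,\bb)=bX^2-\tfrac13X^3,\qquad\Xi(b,\beta)=bY^2-\tfrac13Y^3,\\
\Xi(\bb,\beta)=b(X-Y)^2-\tfrac13(2X^3-3X^2Y+Y^3).
\end{gather*}
Note that $X\le b$ and $Y\le b$. If $X\ge0$, then
\[
Q=b(X+Y)^2-3X^2Y-Y^3=(b-Y)(X^2+Y^2)+2XY(b-X).
\]
The first expression is nonnegative when $Y\le0$, and the second when $Y\ge0$. If $X<0$, then
\[
Q=b(X-Y)^2-2X^3-3X^2Y-Y^3=(b-Y)(X-Y)^2-2X(X^2+XY+Y^2)\ge0 .
\]

\emph{Proof of \eqref{e:c2}.} We have $\partial_{\bb}W+\frac23\bb Y=-X\big(\mu(b+\bb)-\frac23\bb\big)$. If $X\ge0$, the left side of \eqref{e:c2} is
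\[
X^2\,\frac{b(b+\bb)}{3\bb}\ge\frac{bX^2}3=R .
\]
If $X<0$, it is
\[
X^2\,\frac{(b+\bb)(2b+\bb)}{3\bb}\ge X^2\,\frac{3b+\bb}3\ge X^2\,\frac{7b+2\bb}9=R .
\]

\emph{Proof of \eqref{e:c3}.} Expanding $\Xi$ gives $W-R=\frac59b^3-\frac23b^2\beta+\frac19\beta^3-\frac13\bb^2Y$. Subtracting $Y(b^2-\frac13\bb^2)$ leaves $-Z$.
\end{proof}

\subsection{Monotonicity}

\begin{prop}[Monotonicity with viscosity]\label{p:mono}
For $\eta>0$ and $t>0$, isotropic Schwartz solutions of \eqref{e:eta} satisfy
\[
\frac{\dd}{\dd t}J_\eta(f)\le-\frac{4\pi}3\sum_{i,j}c_{ij}\int_0^\infty P_iP_j\,(b_i-b_j)^2(b_i+b_j)\,x^2\dd x\le0 .
\]
\end{prop}

\begin{proof}
\textbf{One species.} Fix $i$ and $\beta\ge0$, and drop the index $i$. Using $\dot P=-bP$ and $\dot Y=\dot b$, we compute
\[
P(\dot b-bY)\big(2\dot b-b^2+\tfrac13\bb^2\big)=-\frac{\dd}{\dd E}\Big[PY\big(b^2-\tfrac13\bb^2\big)\Big]+P\big(2\dot b^2-\tfrac23Y\bb\,\dot{\bb}\big).
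\]
Add and subtract $\frac{\dd}{\dd E}(PW)$. By \eqref{e:c3}, the right side becomes
\[
\frac{\dd}{\dd E}\big[P(R-Z)\big]+P\big(2\dot b^2-\dot b\,\partial_bW+bW\big)-P\big(\partial_{\bb}W+\tfrac23\bb Y\big)\dot{\bb}.
\]
The middle term is nonnegative by \eqref{e:c1}. By \eqref{e:odes} and \eqref{e:c2}, the last term times $\dd E$ is at least $3PR\,\dd r/r$. As $r\to\infty$, $P(R-Z)\to\eta\beta^3/9\ge0$. Integrating over $r>x$, and writing $R_i:=R(b_i,\bb_i)$, we obtain
\begin{equation}\label{e:T}
T_i(x,\beta)\ge P_i(x)Z(b_i(x),\beta)-P_i(x)R_i(x)+3\int_x^\infty P_iR_i\,\frac{\dd r}r .
\end{equation}

\textbf{Integration against the second species.} Since $P_j$ is nonincreasing, $3\int_0^rP_jx^2\dd x\ge r^3P_j(r)$. As $R_i\ge0$,
\[
\int_0^\infty\Big(3\int_x^\infty P_iR_i\,\frac{\dd r}r\Big)P_j(x)\,x^2\dd x\ge\int_0^\infty P_iR_iP_j\,r^2\dd r .
\]
So the last two terms of \eqref{e:T} together contribute a nonnegative amount, and
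\[
\int_0^\infty T_i(x,b_j(x))\,P_j\,x^2\dd x\ge\int_0^\infty P_iP_j\,Z(b_i,b_j)\,x^2\dd x .
\]

\textbf{Symmetrization.} We have $Z(b,\beta)+Z(\beta,b)=\frac13(b-\beta)^2(b+\beta)$. The result follows from Lemma \ref{l:dJ} and $c_{ij}=c_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $t\le T_0$, and let $f^\eta$ be given by Proposition \ref{p:local}. By Fatou's lemma and Proposition \ref{p:mono},
\[
J_0(f(t))\le\liminf_{\eta\to0}J_\eta(f^\eta(t))\le\liminf_{\eta\to0}J_\eta(\fin)\le J_0(\fin).
\]
By uniqueness the argument can be restarted from any time. The step $T_0$ is uniform on compact subintervals of the lifespan.
\end{proof}

\subsection{Improved integrability}

The entropy dissipation controls only a Fisher information with a decaying weight. This turns out to be enough to bound $J_0$.

\begin{lemma}[Potential and $L^2$ bounds]\label{l:L2}
Isotropic Schwartz solutions of \eqref{e:system} satisfy, for $t>0$,
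\[
J_0(f(t))\le C(1+t^{-1}),\qquad\big\|f_i(t)*|\cdot|^{-1}\big\|_{L^\infty}\le C(1+t^{-1/2}),\qquad\|f_i(t)\|_{L^2}^2\le C(1+t^{-3/2}).
\]
\end{lemma}

\begin{proof}
Fix $i$ and $t$, and drop them. The quantity
\[
\mathcal I:=\int_0^\infty\min(s,1)^3\,\frac{f'(s)^2}{sf(s)}\dd s
\]
is comparable to $\int\jv^{-3}|\nabla f|^2/f\dd v$. Define $P$ with an auxiliary $\eta>0$. By the Cauchy--Schwarz inequality, $f(r)^2\le P(r)\int_r^\infty f'^2/(sf)\dd s$. Hence $\int_0^1f^2P^{-1}r^2\dd r\le\mathcal I/3$. Since $(1/P)'=rf/P^2$, an integration by parts gives
\[
\mathcal K:=\int_1^\infty\frac{f^3}{P^2}\,r\dd r\le2\int_1^\infty\frac{f|f'|}P\dd r\le2\mathcal K^{1/2}\mathcal I^{1/2}.
\]
Thus $\mathcal K\le4\mathcal I$, and
\[
\int_1^\infty\frac{f^2}P\,r^2\dd r\le\mathcal K^{1/2}\Big(\int_1^\infty fr^3\dd r\Big)^{1/2}\le C\mathcal I^{1/2}.
\]
Let $\eta\to0$ and use \eqref{e:wfisher}. We get $\int_IJ_0(f)\dd t\le C$ whenever $|I|\le1$. Theorem C then yields the first bound.

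Now take $\eta=0$. By Newton's theorem, $f*|\cdot|^{-1}\le4\pi P(0)$. Since $\int_0^\infty P\dd r=\int_0^\infty fr^2\dd r\le C$,
\[
P(0)=\int_0^\infty fr\dd r\le\Big(\int_0^\infty\frac{f^2}Pr^2\dd r\Big)^{1/2}\Big(\int_0^\infty P\dd r\Big)^{1/2}\le CJ_0^{1/2}.
\]
Finally, $\|f\|_{L^2}^2\le CP(0)J_0\le CJ_0^{3/2}$.
\end{proof}

\section{De Giorgi lemma and global regularity}\label{s:dg}

From now on $\eta=0$. Lemmas \ref{l:trunc} and \ref{l:dg} require no symmetry.

\subsection{Truncated entropy inequality}

Set $G_i^\kap:=(\sqrt{f_i}-\sqrt\kap)_+$.

\begin{lemma}[Truncated entropy]\label{l:trunc}
For $\kap\ge1$, Schwartz solutions of \eqref{e:system} satisfy
\begin{equation}\label{e:trunc}
\frac{\dd}{\dd t}\sum_i\int h^\kap(f_i)\dd v+c\sum_i\int\jv^{-3}|\nabla G_i^\kap|^2\dd v\le C\kap\sum_i\int(f_i-\kap)_+\dd v .
\end{equation}
\end{lemma}

\begin{proof}
Test the $i$th equation with $\ln_+(f_i/\kap)$, split $f_j=(f_j-\kap)_++f_j\wedge\kap$ inside $\nabla f_j$, and sum over $i$. With $u_i^\kap:=\nabla(f_i-\kap)_+/(m_if_i)$, the symmetry of $c_{ij}$ gives
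\begin{align*}
\frac{\dd}{\dd t}\sum_i\int h^\kap(f_i)\dd v={}&-\frac12\sum_{i,j}c_{ij}\iint f_i(v)f_j(w)\,a(v-w):\big(u_i^\kap(v)-u_j^\kap(w)\big)^{\otimes2}\dd v\dd w\\
&+\sum_{i,j}\frac{c_{ij}}{m_im_j}\iint a(v-w)\nabla(f_j\wedge\kap)(w)\cdot\nabla(f_i-\kap)_+(v)\dd v\dd w .
\end{align*}
By \eqref{e:a}, the last integral equals $8\pi\int(f_j\wedge\kap)(f_i-\kap)_+\dd v$, which is at most $8\pi\kap\int(f_i-\kap)_+\dd v$. In the first sum, keep the terms $i=j$ and apply Lemma \ref{l:diss}. Its error term is at most $C\int(f_i-\kap)_+\dd v$, since the masses are bounded.
\end{proof}

\subsection{De Giorgi lemma}

For $S\ge1$, consider the inequality
\begin{equation}\label{e:sob}
\|G\|_{L^6}^2\le S\int\big(\jv^{-3}|\nabla G|^2+G^2\big)\dd v .
\end{equation}
If $G$ is supported in $\{|v|\le L\}$ with $L\ge1$, it holds with $S=CL^3$ by Sobolev's inequality. It also holds with an absolute constant for all compactly supported \emph{radial} $G$. Indeed, Sobolev's inequality applies on the unit ball. For $r\ge1$,
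\[
G(r)^2\le2\int_1^\infty|GG'|\dd s\le\int_1^\infty\big(s^{-3}G'^2+G^2\big)s^2\dd s,
\]
and we use $\int_{|v|>1}G^6\le\sup_{r\ge1}G^4\int G^2$.

\begin{lemma}[De Giorgi]\label{l:dg}
Let $\kap\ge1$, and let $f$ be a Schwartz solution of \eqref{e:system} on $I_0:=[t_0-1/\kap,t_0]$. Assume that $G_i^{\kap'}(t)$ satisfies \eqref{e:sob} for all $i$, all $t\in I_0$ and all $\kap'\ge\kap$. Then \eqref{e:crit} holds, with $\eps_0>0$ depending only on $S$ and structural constants.
\end{lemma}

\begin{proof}
Set $\kap_n:=(2-2^{-n})^2\kap$ and $I_n:=[t_0-(1+2^{-n})/(2\kap),t_0]$, and let
\[
U_n:=\sum_i\Big(\sup_{I_n}\int h^{\kap_n}(f_i)\dd v+\int_{I_n}\int\jv^{-3}|\nabla G_i^{\kap_n}|^2\dd v\dd t\Big).
\]

\textbf{Entropy inequality.} Integrate \eqref{e:trunc} at level $\kap_{n+1}$ from a starting time in $I_n\setminus I_{n+1}$, and average over that time. This gives
\begin{equation}\label{e:step}
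U_{n+1}\le C2^n\kap\sum_i\int_{I_n}\int\Big(h^{\kap_{n+1}}(f_i)+(f_i-\kap_{n+1})_+\Big)\dd v\dd t .
\end{equation}
By convexity, $h^\kap(s)\ge\ln(9/4)\,(s-\kap_1)_+$. Also $h^{\kap_1}\le h^\kap$. So the hypothesis in \eqref{e:crit} and the case $n=0$ of \eqref{e:step} give $\kap^{1/2}U_1\le C\eps_0$.

\textbf{Nonlinearization.} The integrand in \eqref{e:step} is $f_i\ln_+(f_i/\kap_{n+1})$. It is at most $\frac32\kap^{-2/3}f_i^{5/3}$, and it vanishes unless $f_i>\kap_{n+1}$. On that set $G_i^{\kap_n}\ge2^{-n-1}\sqrt\kap$, so $\sqrt{f_i}\le2^{n+3}G_i^{\kap_n}$. Moreover $(G_i^{\kap_n})^2\le h^{\kap_n}(f_i)$ and $|I_n|\le1$. H\"older's inequality and \eqref{e:sob} therefore give
\[
\int_{I_n}\int(G_i^{\kap_n})^{10/3}\dd v\dd t\le\sup_{I_n}\|G_i^{\kap_n}\|_{L^2}^{4/3}\int_{I_n}\|G_i^{\kap_n}\|_{L^6}^2\dd t\le SU_n^{5/3}.
\]

\textbf{Convergence.} The numbers $y_n:=\kap^{1/2}U_n$ thus satisfy $y_{n+1}\le SC^ny_n^{5/3}$ for $n\ge1$, with $C>1$. If $y_1$ is small in terms of $S$ and $C$, induction gives $y_n\le C^{-3(n-1)/2}y_1$. Hence $U_n\to0$. Since $\kap_n\to4\kap$, we conclude that $f_i(t_0,\cdot)\le4\kap$.
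\end{proof}

\subsection{Proof of Theorem A}

We prove (ii) first.

\paragraph{The uniform bound.} Let $f$ be the maximal Schwartz solution, which is isotropic. Let $t_0>0$ lie in its lifespan, and take $\kap:=C_1(1+t_0^{-3})$ with $C_1\ge2$. Then $1/\kap\le t_0/2$. Since $h^\kap(s)\le s^2/\kap$, Lemma \ref{l:L2} bounds the quantity in \eqref{e:crit} by
\[
C\kap^{-1/2}(1+t_0^{-3/2})\le CC_1^{-1/2}.
\]
For a large structural $C_1$, Lemma \ref{l:dg} and the radial case of \eqref{e:sob} give \eqref{e:main}. By Proposition \ref{p:local}, $f$ is global and bounded on $[0,\infty)\times\R^3$. Uniqueness follows from Lemma \ref{l:L1}.

\paragraph{Moments.} Let $\mathcal N_i(t,r):=\int_r^\infty f_is^2\dd s$. By \eqref{e:radial},
\[
\partial_t\mathcal N_i=-\alpha_i\frac{f_i'}r-\gamma_if_i,\qquad\alpha_i:=8\pi\sum_j\frac{c_{ij}}{m_i^2}\int_0^rP_jx^2\dd x,\quad\gamma_i:=8\pi\sum_j\frac{c_{ij}}{m_im_j}\int_0^rf_jx^2\dd x .
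\]
Since $\int_0^\infty P_jx^2\dd x=\frac13\int_0^\infty f_js^4\dd s$, the conservation laws give $0\le\alpha_i\le C$, and $\gamma_i\ge c$ for $r\ge C$. Given $l>0$, we can therefore fix $r_l$ such that $(l+3)\alpha_i<\gamma_ir^2$ for all $t$ and all $r\ge r_l$. Choose $K_l$ so that $\mathcal N_i<K_lr^{-l}$ whenever $t=0$ or $r\le r_l$.

Suppose that equality is first reached at $(t,r)$. There $\partial_t\mathcal N_i\ge0$. Comparing first and second derivatives in $r$ gives $f_i=lK_lr^{-l-3}$ and $f_i'\ge-(l+3)f_i/r$. Hence $\partial_t\mathcal N_i\le\big((l+3)\alpha_ir^{-2}-\gamma_i\big)f_i<0$, a contradiction. So all moments of $f$ are bounded uniformly in time. By Lemma \ref{l:smooth} and interpolation, $\{f(t)\}_{t\ge0}$ is bounded in $\cS$.

\paragraph{Relaxation.} Let $t_n\to\infty$. Bounded sets of $\cS$ are precompact, and $\partial_tf$ is bounded in $\cS$. So a subsequence of $f(t_n+\cdot)$ converges in $C([0,1];\cS)$ to a Schwartz solution $g$. Since $H(f(t))$ is monotone and bounded, $H(g(t))$ is constant. Thus $D(g(t))=0$ for a.e. $t$.

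For such $t$, the vector $u_i(v)-u_j(w)$ built from $g$ is parallel to $v-w$ for all $v\ne w$. For $i=j$, this classically means that $g_i$ is a Maxwellian. Letting $w\to v$ along two different directions gives $u_i=u_j$. Hence $g(t)$ is an equilibrium, and the conservation laws force $g\equiv\cM[\fin]$. This proves (ii).

\paragraph{General admissible data.} By truncation and mollification, choose isotropic Schwartz data converging to $\fin$ in $L^1(\jv^2\dd v)$ and satisfying \eqref{e:adm} uniformly. The corresponding solutions $f^n$ satisfy \eqref{e:main}. By Lemma \ref{l:smooth} and the equation, all the functions $\nabla^kf^n$ and $\partial_t\nabla^kf^n$ are locally bounded on $(0,\infty)\times\R^3$, uniformly in $n$. Along a subsequence, $f^n$ and its $v$-derivatives converge locally uniformly there. So do the coefficients $A_i[f^n]$ and $V_i[f^n]$, since the kernels vanish at infinity and the masses are bounded. The limit $f$ is a classical solution for $t>0$, is $C^\infty$ in $v$, and satisfies \eqref{e:main}. The energy bound implies that the masses are conserved.

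Let $\phi^n:=\sum_jf_j^n*|\cdot|^{-1}$. For a test function $\varphi(v)$, the Cauchy--Schwarz inequality and $\int D(f^n)\dd t\le C$ give
\[
\Big|\int\big(f_i^n(t)-f_i^n(0)\big)\varphi\dd v\Big|^2\le C\int_0^t\int f_i^n\,\phi^n\,|\nabla\varphi|^2\dd v\dd s .
\]
If $\varphi$ is Lipschitz, the right side is at most $C\|\nabla\varphi\|_{L^\infty}^2(t+\sqrt t)$ by Lemma \ref{l:L2}. Together with the entropy and energy bounds, this shows that $f(t)\rightharpoonup\fin$ in $L^1$. If $\varphi=(|v|-L)_+^2$, the right side is at most $Ct/L$, because $\phi^n\le C/|v|$ by Newton's theorem. So the energy is tight at each time, and it is conserved in the limit. This proves (i). \qed

\section{The nearly isotropic case}\label{s:pert}

\subsection{Large velocities}

Without symmetry, the level sets must be confined to a fixed ball in order to use \eqref{e:sob}. At large velocities friction dominates, and it provides a barrier that does not depend on time.

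\begin{lemma}[Barrier]\label{l:barrier}
There are structural constants $\sigma\in(0,\frac12]$ and $L_0\ge1$ with the following property. Let $g\in\cS(\R^3)^N$ be admissible and let $|v|\ge L_0$. If $g_j(w)\le2\sigma|w|^{-3}$ for all $j$ and all $|w|\ge|v|/2$, then $\big(\cL_i[g]\,|\cdot|^{-3}\big)(v)<0$ for all $i$.
\end{lemma}

\begin{proof}
Write $r=|v|$ and $u(v)=r^{-3}$. By \eqref{e:a},
\[
\cL_i[g]u=\sum_j\frac{c_{ij}}{m_i^2}\Big(\int k_{ij}(v,w)g_j(w)\dd w+8\pi\frac{m_i}{m_j}g_j(v)u(v)\Big),
\]
where
\[
k_{ij}(v,w):=a(v-w):\nabla^2u(v)+\Big(1-\frac{m_i}{m_j}\Big)(\nabla\cdot a)(v-w)\cdot\nabla u(v).
\]
We have $a(v):\nabla^2u=-6r^{-6}$ and $(\nabla\cdot a)(v)\cdot\nabla u=6r^{-6}$. Hence $k_{ij}(v,0)=-6(m_i/m_j)r^{-6}$.

For $|w|\le r/2$ we have $|k_{ij}(v,w)-k_{ij}(v,0)|\le C|w|r^{-7}$. For large $r$, this region carries at least half of the mass of $g_j$. The region $|w|\ge r/2$ contributes at most
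\[
C\sigma\int_{|w|\ge r/2}\big(r^{-5}|v-w|^{-1}+r^{-4}|v-w|^{-2}\big)|w|^{-3}\dd w\le C\sigma r^{-6}.
\]
The term $g_ju$ obeys the same bound. Altogether $r^6\cL_i[g]u\le-c+C/r+C\sigma$, which is negative for $\sigma$ small and $r$ large.
\end{proof}

\subsection{Proof of Theorem B}

For small $\eps$, the data $\gin$ satisfy \eqref{e:adm} with a constant $\Lambda_0$ depending only on $\fin$ and $K$. Let $\sigma$ and $L_0$ be the constants of Lemma \ref{l:barrier} for the corresponding propagated bounds. Let $f$ be the solution given by Theorem A (ii), and let $g$ be the maximal Schwartz solution with datum $\gin$. With $T_0=T_0(K)$ from Proposition \ref{p:local}, set
\[
\kap:=\max\Big(1,\ K,\ T_0^{-1},\ \sup_{i,t,v}f_i(t,v)\Big).
\]
Since $f$ is bounded in $\cS$, we can fix $L\ge L_0$ such that, with $\ell:=\frac\sigma4(2L)^{-3}$,
\begin{equation}\label{e:L}
f_i(t,v)\le\ell\quad\text{and}\quad K\jv^{-6}\le\min\Big(\ell,\frac\sigma2|v|^{-3}\Big)\qquad\text{for }|v|\ge L/2,\ t\ge0 .
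\end{equation}
Let $[0,T)$ be the largest interval on which $g$ exists and satisfies, for all $i$,
\begin{equation}\label{e:boot}
g_i\le5\kap\ \text{ on }\R^3,\qquad g_i\le2\sigma|v|^{-3}\ \text{ for }|v|\ge L .
\end{equation}
By \eqref{e:L} and continuity in $\cS$, $T>0$. We show that, for small $\eps$, these bounds hold on $[0,T)$ with $4\kap$ and $\sigma$ in place of $5\kap$ and $2\sigma$. Proposition \ref{p:local} and continuity then force $T=\infty$, which proves the theorem.

\paragraph{Closeness in $L^1$.} Given $\delta>0$, we claim that for small $\eps$
\begin{equation}\label{e:close}
\|g(t)-f(t)\|_{L^1}\le\delta\qquad\text{for all }t<T .
\end{equation}
By the conservation laws, $H(g(t))-H(\cM[\gin])$ is the relative entropy of $g(t)$ with respect to $\cM[\gin]$. The Csisz\'ar--Kullback--Pinsker inequality and \eqref{e:H} give, for $t_1\le t<T$,
\[
\|g(t)-\cM[\gin]\|_{L^1}^2\le C\big(H(g(t_1))-H(\cM[\gin])\big).
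\]
The same holds for $f$. By Theorem A we can fix $t_1$ so that the right side for $f$ is less than $(\delta/4)^2$.

On $[0,t_1]\cap[0,T)$, Lemma \ref{l:L1} gives $\|g-f\|_{L^1}\le e^{\Lambda t_1}\eps$. Suppose that $T>t_1$. The entropy is continuous for the $L^1$ norm on sets bounded in $L^\infty\cap L^1(\jv^2\dd v)$. Hence $H(g(t_1))\to H(f(t_1))$ as $\eps\to0$, uniformly over the data considered. The bound $\gin_i\le K\jv^{-6}$ implies that the conserved quantities of $\gin$ converge to those of $\fin$. So $\cM[\gin]\to\cM[\fin]$ in $L^1$ and in entropy. The triangle inequality now gives \eqref{e:close} for $t\ge t_1$ as well.

\paragraph{The global bound.} By \eqref{e:boot}, $\{g_i>\kap\}\subset\{|v|\le L\}$. So Lemma \ref{l:dg} applies with $S=CL^3$. Since $g_i\le5\kap$ and $f_i\le\kap$,
\[
h^\kap(g_i)\le(\ln5)(g_i-\kap)_+\le2|g_i-f_i| .
\]
If $2\kap^{1/2}\delta\le\eps_0$, we get $g_i(t)\le4\kap$ for $1/\kap\le t<T$. For $t\le1/\kap\le T_0$, Proposition \ref{p:local} gives $g_i\le2K\le4\kap$.

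\paragraph{The annulus $L\le|v|\le2L$.} By \eqref{e:coef} and \eqref{e:boot},
\[
\partial_tg_i\le\nabla\cdot(A_i[g]\nabla g_i)-V_i[g]\cdot\nabla g_i+\Lambda_1g_i,\qquad\Lambda_1:=C\kap .
\]
Fix $t_0<T$. Let $\tau:=\Lambda_1^{-1}\ln2$, $s:=(t_0-\tau)_+$ and $w:=(e^{-\Lambda_1(t-s)}g_i-\ell)_+$. On $(s,t_0]\times\{L/2<|v|<3L\}$, the function $w$ is a subsolution of the same equation without the term of order zero. If $s=0$, then $w$ vanishes there at $t=0$ by \eqref{e:L}, and we extend it by zero down to the time $t_0-\tau$.

The coefficients are bounded and uniformly elliptic on this set, with constants independent of $t_0$ and $\eps$. The local maximum principle \cite[Theorem 6.17]{Lieberman} bounds the supremum of a nonnegative subsolution on a smaller cylinder by a constant times its $L^2$ norm. Here $w\le5\kap$, and $w\le|g_i-f_i|$ by \eqref{e:L}. Thus \eqref{e:close} gives $w(t_0,v)\le C(\kap,L)\,\delta^{1/2}$ for $L\le|v|\le2L$. For small $\delta$ this is at most $\ell/2$. Then
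\[
g_i(t_0,v)\le3\ell<\sigma|v|^{-3}\qquad\text{for }L\le|v|\le2L .
\]

\paragraph{The region $|v|>2L$.} The strict inequality $g_i<\sigma|v|^{-3}$ holds at $t=0$ and on $|v|=2L$. It also holds for large $|v|$, locally uniformly in time. Suppose that it first fails at $(t,v)$, with $t<T$ and $|v|>2L$. At that point, \eqref{e:boot} and Lemma \ref{l:barrier} give
\[
0\le\partial_tg_i=\cL_i[g]g_i\le\sigma\,\cL_i[g]\,|\cdot|^{-3}<0,
\]
which is impossible. Both bounds in \eqref{e:boot} have been improved, and the proof is complete. \qed

\appendix
\section{Appendix: technical results}

\subsection{Local theory}\label{a:local}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
In this proof constants may depend on $k$, $K$ and $\tau$. Fix $v_0$. Let $B^k$ be the ball of center $v_0$ and radius $1+2^{-k}$, let $I^k:=[t_0-\frac\tau2(1+2^{-k-1}),t_0]$, and set
\[
X_k:=\sup_{I^k}\|f\|_{H^k(B^k)}^2+\int_{I^k}\|f\|_{H^{k+1}(B^k)}^2\dd t .
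\]
For $|v-v_0|\le3$, Lemma \ref{l:ell} and \eqref{e:coef} give $\lambda I\le A_i\le CI$, with $\lambda:=c\langle v_0\rangle^{-3}$. The local energy inequality yields $X_0\le C\lambda^{-2}$.

For $|\alpha|=k\ge1$ we have $\partial_t\partial^\alpha f_i-\nabla\cdot(A_i\nabla\partial^\alpha f_i)=\nabla\cdot F$. Here $F$ is a linear combination of products $\nabla^n(a*f_j)\,\nabla^{k+1-n}f_i$ with $1\le n\le k+1$. Let $B'$ be the ball halfway between $B^k$ and $B^{k-1}$. Split $f_j$ with a cutoff supported in $B^{k-1}$ and equal to $1$ near $\overline{B'}$. Since $a\in L^2_{\rm loc}$, $\nabla a\in L^1_{\rm loc}$, and the derivatives of $a$ are bounded away from the origin,
\[
\|\nabla^n(a*f_j)\|_{L^\infty(B')}+\|\nabla^{k+1}(a*f_j)\|_{L^2(B')}\le C\big(1+\|f\|_{H^k(B^{k-1})}\big),\qquad2\le n\le k .
\]
Use \eqref{e:coef} for $n=1$, and $f_i\le K$ for $n=k+1$. We obtain
\[
\|F\|_{L^2(B')}\le C\big(1+\|f\|_{H^{k-1}(B^{k-1})}\big)\big(1+\|f\|_{H^k(B^{k-1})}\big).
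\]
The local energy inequality now gives $X_k\le C\lambda^{-2}(1+X_{k-1})^2$. Induction and the Sobolev embedding prove \eqref{e:deriv}. If $\tau=t_0$, one may omit the cutoff in time and add $C\|\fin\|_{H^k}^2$ at each step.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $\eta>0$ first. Set $f^{(0)}:=\fin$, and let $f_i^{(n+1)}$ solve $\partial_tu=\cL_i[f^{(n)}]u$ with datum $\fin_i$. This linear equation is uniformly parabolic, and its coefficients are smooth with bounded derivatives. It preserves the Schwartz class, nonnegativity and mass. By \eqref{e:coef} and the maximum principle, a bound $f^{(n)}_j\le2K$ for all $j$ implies $f_i^{(n+1)}\le Ke^{CKt}$. So all iterates are at most $2K$ on $[0,T_0]$.

Testing with $\jv^l$ and using \eqref{e:coef} bounds all moments, uniformly in $n$ and $\eta$. The proof of Lemma \ref{l:smooth} applies to the iterates, with $\lambda=c\eta$ and with $X_k$ replaced by its supremum over $n$. The iterates are therefore bounded in $\cS$. The proof of Lemma \ref{l:L1} gives
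\[
\|f^{(n+1)}-f^{(n)}\|_{L^1}(t)\le\Lambda\int_0^t\|f^{(n)}-f^{(n-1)}\|_{L^1}\dd s .
\]
So the iterates converge in $L^1$, and by interpolation in $\cS$, to a Schwartz solution $f^\eta$.

Lemma \ref{l:smooth} and the moment bounds now control $f^\eta$ in $\cS$ uniformly in $\eta$. The equation does the same for $\partial_tf^\eta$. Hence the family is precompact in $C([0,T_0];\cS)$. Its limit points as $\eta\to0$ solve \eqref{e:system}, and they coincide by Lemma \ref{l:L1}.
\end{proof}

\subsection{The usual Fisher information can increase}\label{a:fisher}

This subsection is not used in the proofs above.

\begin{prop}
Let $N=2$, $c_{ij}=1$ and $m_1=1$. There is an isotropic Schwartz datum such that, for all large $m_2$, the quantity $\sum_im_i^{-1}\int|\nabla f_i|^2/f_i\dd v$ exceeds its initial value for small $t>0$.
\end{prop}

\begin{proof}
Let $\fin_2$ be a centered Gaussian of variance $\rho^2$. With $\chi$ as in Section \ref{s:prelim}, let
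\[
\fin_1:=\delta\,e^{\psi},\qquad\psi(0)=0,\quad\psi'(r)=-\chi(r/s)\,r^{3/2}.
\]
Set $\varphi_i:=-2\Delta\ln\fin_i-|\nabla\ln\fin_i|^2$. Completing the square shows that $\int|\nabla f_i|^2/f_i\ge\int f_i\varphi_i$, with equality at $t=0$. So it suffices to make $\sum_im_i^{-1}\int\varphi_i\,\partial_tf_i(0)\dd v$ positive.

By \eqref{e:radial}, as $m_2\to\infty$ this sum tends to
\[
-32\pi^2\delta\int_0^\infty\Big(\int_0^rP_2x^2\dd x\Big)e^\psi\,\psi'\varphi_1'\,\frac{\dd r}r+O(\delta^2).
\]
As $\rho\to0$, the inner integral divided by its value at $r=\infty$ tends boundedly to $1$. It is therefore enough to check that $-\int_0^\infty e^\psi\psi'\varphi_1'\,\dd r/r>0$ for some $s$.

For $r\ge s$ we have $\varphi_1=7r^{1/2}-r^3$, and the range $r\le s$ contributes $O(s)$. As $s\to0$ the integral tends to
\[
\int_0^\infty\Big(\frac72-3r^{5/2}\Big)e^{-\frac25r^{5/2}}\dd r=\frac12\int_0^\infty e^{-\frac25r^{5/2}}\dd r>0 .
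\]
Choose $s$, then $\rho$, then $\delta$ small, and finally $m_2$ large.
\end{proof}

\end{document}
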